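\documentclass[a4paper,UKenglish,cleveref,thm-restate]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\title{Optimal Dynamic Resources for Context-Free Languages}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Complexity theory and logic}
\ccsdesc[500]{Theory of computation~Grammars and context-free languages}
\keywords{Dynamic descriptive complexity, context-free languages, fine-grained complexity}

\newcommand{\cl}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\DynFO}{\cl{DynFO}}
\newcommand{\DynQF}{\cl{DynQF}}
\newcommand{\DynSo}{\ensuremath{\mathsf{Dyn}\Sigma_1}}
\newcommand{\DynSop}{\ensuremath{\mathsf{Dyn}\Sigma_1^+}}
\newcommand{\NL}{\cl{NL}}
\newcommand{\set}{\mathrm{set}}
\newcommand{\adv}{\mathrm{adv}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\init}{\mathsf{init}}
\newcommand{\midd}{\mathsf{mid}}
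\newcommand{\fin}{\mathsf{fin}}
\newcommand{\code}[1]{\langle #1\rangle}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem*{openquestion*}{Open question}

\begin{document}
\maketitle

\begin{abstract}
Gelade, Marquardt, and Schwentick showed that every context-free language can be maintained by positive existential update formulas with $4$-ary auxiliary relations. We prove that their program is optimal unless standard hypotheses of fine-grained complexity fail. Under the Nondeterministic Strong Exponential Time Hypothesis, there is a context-free language that such formulas cannot maintain with ternary relations. Under the same hypothesis, this language cannot be maintained without quantifiers at any arity, even with auxiliary functions, and it separates the classes $\DynQF$, $\DynSop$ and $\DynSo$.

For arbitrary first-order updates, we show that ternary relations would yield advice of arity $3k/4+o(k)$ for every $\NL$ query with $k$ parameters. Without any hypothesis, we show that the arity needed for visibly pushdown languages is exactly two.
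\end{abstract}

\section{Introduction}

The framework of Patnaik and Immerman~\cite{PI97} measures how much logic is needed to keep a query result up to date while the input changes. For a formal language, the input is a word whose letters are replaced one at a time. A dynamic program stores auxiliary relations and redefines them by first-order formulas after each replacement. The languages that can be maintained in this way form the class $\DynFO$. The two basic resources of a program are the shape of its formulas and the arity of its relations.

For regular languages, much is known about both. They are exactly the languages maintainable without quantifiers~\cite{GMS12}, and with quantifiers unary relations suffice~\cite{HesseThesis}. Barloy, Tschirbs, Vortmeier, and Zeume~\cite{BTVZ26} recently sharpened the latter result and characterized two weaker unary fragments algebraically.

For context-free languages, the best known program is still that of Gelade, Marquardt, and Schwentick~\cite{GMS12}. It uses positive existential formulas, which define the class $\DynSop$, and relations of arity four. Barloy et al.\ end their paper by asking which resources context-free languages really require. This leads to the question that we study here:
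\begin{itemize}
\item[] \emph{Can the arity or the quantifiers of the known program for context-free languages be reduced?}
\end{itemize}
The existing lower bound techniques say little about this. Substructure arguments~\cite{GMS12,BTVZ26} apply to quantifier-free formulas without auxiliary functions, or to unary relations. The arity hierarchy of Dong and Su~\cite{DS98} relies on input relations whose arity exceeds that of the auxiliary relations, whereas words consist of unary relations and an order.

We answer the question negatively, assuming the Strong Exponential Time Hypothesis (SETH) and its nondeterministic version (NSETH). A single context-free language $H$, defined in \cref{sec:prelim}, witnesses all our conditional lower bounds. The main result concerns the arity (see \cref{sec:arity}).

\begin{theorem}\label{thm:arity}
Assuming NSETH, the context-free language $H$ is not in ternary $\DynSop$.
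\end{theorem}

Our second result shows that the quantifiers cannot be traded for auxiliary functions, that is, by passing to the class $\DynQF$ of~\cite{GMS12}. It also shows that negation adds power to existential updates (see \cref{sec:classes}). Both statements hold for all arities.

\begin{theorem}\label{thm:classes}
Assuming SETH, $H$ is not in $\DynQF$. Assuming NSETH, the complement of $H$ is not in $\DynSop$, and the classes $\DynQF$, $\DynSop$ and $\DynSo$ are pairwise distinct.
\end{theorem}

Whether positive existential updates are weaker than existential or first-order updates was left open by Zeume and Schwentick~\cite{ZS17}. The proof of \cref{thm:classes} also gives a SETH lower bound of $n^{2-o(1)}$ on the time per change, even after polynomial preprocessing. Schmidt et al.~\cite{SSTVZ21} obtained the bound $n^{\omega-1-o(1)}$ from the $k$-Clique conjecture, where $\omega$ is the matrix multiplication exponent.

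With unrestricted first-order updates, one step can take arbitrary polynomial time, and our arguments from running times no longer apply. The construction still shows that a ternary program would compress \emph{every} $\NL$ query. Let $\adv_A(k)\le k$ be the least arity of precomputed relations from which a first-order formula can answer queries to $A$ with $k$ parameters (see \cref{sec:fo}).

\begin{theorem}\label{thm:fo}
If $H$ is in $r$-ary $\DynFO$, where $r\ge1$, then $\adv_A(k)\le rk/4+O(\sqrt k)$ for every $A\in\NL$.
\end{theorem}

Finally, we determine the arity of an important subclass unconditionally (see \cref{sec:vpl}).

\begin{theorem}\label{thm:vpl}
Every visibly pushdown language is in binary $\DynFO$. The Dyck language with two kinds of brackets is not in unary $\DynFO$.
\end{theorem}

The proofs of \cref{thm:arity,thm:fo} rest on one construction. We build a word of length $N$ in which four changes select one of almost $N^4$ inputs of a branching program. Membership in $H$ then tells whether this input is accepted. The program reads its input many times, although a pushdown automaton scanning the word can remember only a fraction of it. We let the automaton guess the input afresh in each pass and use convexity to force all guesses to agree. This use of convexity goes back to Behrend~\cite{Behrend46}, and our graph is a variant of Hesse's graphs that resist shortcuts~\cite{HesseSODA}. Reductions from satisfiability through branching programs appear in~\cite{AHVW16}. The new step towards \cref{thm:arity} is a comparison of costs: a ternary positive program lets us certify the loading of a branching program in time close to $N^3$, after which each of its almost $N^4$ answers has a certificate of constant size.

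We do not obtain an unconditional lower bound for arity two or three. \Cref{thm:arity,thm:classes} rely on established hypotheses, while \cref{thm:fo} becomes a lower bound only under a new one. We return to this in \cref{sec:conclusion}.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$ and $[n)=\{0,\dots,n-1\}$.

\subsection{Dynamic descriptive complexity}

We use the model of~\cite{GMS12,BTVZ26}. A word is a structure with domain $[n]$, a linear order, and a unary relation for each letter. Positions may be blank, and blanks are ignored for membership. The change $\set_\sigma(i)$ writes the letter or blank $\sigma$ at position $i$. Initially all positions are blank.

A \emph{dynamic program} has an update formula $\varphi^R_\sigma(\bar x;y)$ for each auxiliary relation $R$ and each $\sigma$. After $\set_\sigma(i)$, the new value of $R$ is defined by $\varphi_\sigma^R(\bar x;i)$ on the new word and the old auxiliary relations. A \emph{state} is a word together with auxiliary relations. The program \emph{maintains} a language if a designated bit always indicates membership. It is \emph{$r$-ary} if its auxiliary relations have arity at most $r$.

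The classes $\DynFO$, $\DynSo$ and $\DynSop$ allow first-order, existential and positive existential update formulas, respectively. Positive formulas may negate only the order and equality. In $\DynQF$ the formulas are quantifier-free, but programs may also store functions, which are updated by terms with if-then-else. Our upper bounds use first-order initialization. Our lower bounds allow any polynomial-time initialization, and therefore cover built-in arithmetic.

Substituting update formulas into each other gives the following.

\begin{fact}\label{fact:compose}
Let $\Pi$ be a program of one of the four kinds above, and fix $\sigma_1,\dots,\sigma_j$. There is a formula $\psi(y_1,\dots,y_j)$ of the same kind such that a state satisfies $\psi(i_1,\dots,i_j)$ if and only if the answer bit is true after the changes $\set_{\sigma_1}(i_1),\dots,\set_{\sigma_j}(i_j)$.
\end{fact}

\begin{example}[\cite{GMS12}]\label{ex:gms}
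We recall why every context-free language is in $4$-ary $\DynSop$. Take a grammar with start symbol $S$ and rules of the forms $X\to YZ$ and $X\to\sigma$, where $\sigma$ is a letter or $\epsilon$. Add a nonterminal $E$ and the rules $E\to\epsilon$, $X\to EX$ and $X\to XE$ for all $X$. Write $w(i,j]$ for $w_{i+1}\cdots w_j$. For $0\le i\le j\le k\le l\le n$, the relation $R_{X,Y}(i,j,k,l)$ states that $X\Rightarrow^* w(i,j]\,Y\,w(k,l]$. The value $0$ is handled by further relations with fewer arguments, and the initialization provides the successor relation and the last position.

Consider $\set_\sigma(p)$ with $i<p\le j$. In a derivation tree, look at the lowest common ancestor of the leaf for $p$ and the leaf $Y$. This shows that $R_{X,Y}(i,j,k,l)$ holds after the change if and only if there are rules $Z\to Z_1Z_2$ and $U\to\sigma$ and numbers $i',m,l'$ such that
\[R_{X,Z}(i,i',l',l)\ \wedge\ R_{Z_1,U}(i',p-1,p,m)\ \wedge\ R_{Z_2,Y}(m,j,k,l')\]
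held before it. The case $k<p\le l$ is symmetric, and other tuples are unaffected. The new word is in the language if and only if $R_{S,U}(0,p-1,p,n)$ holds for some rule $U\to\sigma$.\lipicsEnd
\end{example}

\subsection{Hypotheses}

\emph{SETH}~\cite{IP01} states that there is no $\varepsilon>0$ such that, for every $k$, satisfiability of $k$-CNF formulas with $m$ variables can be decided in deterministic time $O(2^{(1-\varepsilon)m})$. \emph{NSETH}~\cite{CGIMPS16} states the same for nondeterministic algorithms that accept exactly the \emph{unsatisfiable} formulas. It implies SETH. Running times refer to random access machines.

We also use the Sparsification Lemma~\cite{IPZ01}. For all $k$ and $\eta>0$ there is a constant $c$ with the following property. In time $2^{\eta m}\poly(m)$, a $k$-CNF formula with $m$ variables can be written as a disjunction of at most $2^{\eta m}$ such formulas with at most $cm$ clauses each.

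\subsection{A context-free language}

Let $D$ be the Dyck language with opening brackets $0,1$ and closing brackets $\bar0,\bar1$. Consider words $s_1u_1\cdots s_mu_m$, where each $u_i$ is a string of brackets and each \emph{switch} $s_i$ is one of two further letters, $\oplus$ (on) and $\ominus$ (off). Such a word is in $H$ if
\[u_{i_1}\cdots u_{i_\ell}\in D\quad\text{for some $\ell\ge1$ and $i_1<\dots<i_\ell$ with $s_{i_1}=\dots=s_{i_\ell}=\oplus$.}\]
A pushdown automaton can decide for each block whether to skip it, so $H$ is context-free. It is modelled on Greibach's hardest context-free language~\cite{Greibach73}.

A \emph{system} has finitely many control states, including distinct states $\init$ and $\fin$, and transitions $(p,v,v',q)$ with $v,v'\in\{0,1\}^*$. Such a transition moves from $p$ to $q$, pops $v$ and then pushes $v'$. We require the graph of transitions to be acyclic. Each transition is either on or off. The system \emph{accepts} if transitions that are on lead from $\init$ to $\fin$, starting and ending with the empty stack.

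\begin{lemma}\label{lem:encode}
From a system one can compute in polynomial time a word that is in $H$ if and only if the system accepts. Switching a transition on or off changes a single letter of this word. If there are $t$ transitions, at most $2^\ell$ control states, and each transition pops and pushes at most $\ell$ bits, then the word has length $O(t\ell)$.
\end{lemma}
\begin{proof}
Give the control states distinct names $\code p\in\{0,1\}^\ell$. For $v\in\{0,1\}^*$, let $\bar v$ be the reversal of $v$ with all letters barred. The word starts with $\oplus\code\init$ and ends with $\oplus\overline{\code\fin}$. In between, it has a block $s\,\overline{\code p}\,\bar v\,v'\,\code q$ for each transition $(p,v,v',q)$, where $s$ says whether the transition is on. These blocks are sorted by a topological order of their sources.

A selection of blocks that yields a word of $D$ starts with an opening and ends with a closing bracket. It therefore contains the first and the last block. Two consecutive selected blocks produce a factor $\code q\overline{\code p}$, which forces $p=q$. After cancelling these factors, what remains is in $D$ exactly if the stack operations can be executed from and to the empty stack. Conversely, every run uses its transitions in the listed order.
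\end{proof}

\section{\texorpdfstring{Context-free languages and ternary $\DynSop$}{Context-free languages and ternary DynSigma-1+}}\label{sec:arity}

This section contains the proof of our main result.

\begin{theorem}[Restatement of \cref{thm:arity}]
If $H$ is in ternary $\DynSop$, then NSETH fails.
\end{theorem}

A \emph{$(g,B,T)$-branching program} $P$ consists of binary relations $P_{i,a}$ on $[T]$, for $i\in[g]$ and $a\in[B)^4$. Its inputs are tuples $Y=(Y_1,\dots,Y_g)$ with $Y_i\in[B)^4$, so there are $B^{4g}$ of them. It \emph{accepts} $Y$ if
\[(1,T)\in(P_{1,Y_1}\circ\dots\circ P_{g,Y_g})^T,\]
where relations are composed from left to right.

\begin{fact}\label{fact:machine}
Consider a nondeterministic machine with at most $T$ configurations, exactly one of them accepting. Suppose that each cell of its read-only input is either fixed or determined by a single $Y_i$. Then some $(g,B,T)$-branching program accepts the same tuples $Y$.
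\end{fact}
\begin{proof}
Number the configurations so that $1$ is initial and $T$ is accepting. Let $P_{i,a}$ contain the identity, all steps that scan a fixed cell, and all steps that scan a cell determined by $Y_i$ and are possible when $Y_i=a$. A shortest accepting computation has fewer than $T$ steps, and each of the $T$ passes can perform the next one. Conversely, all pairs used are either loops or genuine steps.
\end{proof}

The key lemma provides a word of length roughly $B^g$ that can evaluate any such program on any of its $B^{4g}$ inputs.

\begin{lemma}\label{lem:universal}
Fix $g$. For all $B,T\ge2$ there are a word $u$ of length $O(B^{g+5}T^{g+3}\log(BT))$, a set $S$ of $gB^4T^3$ of its positions, and positions $\pi_1(Y),\dots,\pi_4(Y)$ for each input $Y$, such that:
\begin{enumerate}[i)]
\item every $(g,B,T)$-branching program $P$ determines a word $u_P$ that agrees with $u$ outside $S$, and each letter in $S$ records one bit of one relation $P_{i,a}$;
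\item $P$ accepts $Y$ if and only if writing $\oplus$ at $\pi_1(Y),\dots,\pi_4(Y)$ turns $u_P$ into a word of $H$.
\end{enumerate}
The word $u$ and the set $S$ can be computed in time $\poly(B,T)$. Afterwards each $\pi_j(Y)$ can be found in time polylogarithmic in $BT$.
\end{lemma}

We derive the theorem before proving the lemma.

\begin{proof}[Proof of \cref{thm:arity}]
Let $\Pi$ be a ternary $\DynSop$ program for $H$, and let $g=23$. We apply \cref{lem:universal} with $T\le B$. Hence there is a constant $a\ge1$, depending only on $\Pi$, such that time $O(B^a)$ suffices to compute $u$, to initialize $\Pi$, and to run it on changes that write $u$ letter by letter.

\subparagraph*{Parameters.}
Let $F$ be a $k$-CNF formula with $m$ variables, where $m$ is large. Put
\[b=\lfloor m/(a+4g+1)\rfloor,\qquad B=2^b,\qquad \lambda=\lfloor b/(2g+6)\rfloor.\]
Split the variables into $\lambda$ \emph{inner} variables, $4gb$ \emph{query} variables, and $m'=m-4gb-\lambda\ge ab$ \emph{outer} variables. We identify assignments to the query variables with inputs $Y$.

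Fix an assignment $\alpha$ to the outer variables. A machine with $\lambda+O(\log m)$ bits of memory can try all inner assignments and accept $Y$ if each of them, together with $\alpha$ and $Y$, falsifies $F$. By \cref{fact:machine}, we obtain a $(g,B,T)$-branching program $P^\alpha$ with $T=2^\lambda\poly(m)$, where $T$ is the same for all $\alpha$. Each bit of $P^\alpha$ is computable in time $\poly(m)$. The formula $F$ is unsatisfiable if and only if every $P^\alpha$ accepts every $Y$.

Since $T^{g+3}\le B^{1/2}\poly(m)$, the length $N$ of $u$ and the set $S$ satisfy
\[N\le B^{g+6}\qquad\text{and}\qquad |S|\le B^5.\]

\subparagraph*{The algorithm.}
First compute the state of $\Pi$ for the word $u$. Then perform the following two steps for each $\alpha$, on a fresh copy of this state.
\begin{enumerate}
\item Apply the at most $|S|$ changes that turn $u$ into $u_{P^\alpha}$, and update the auxiliary relations nondeterministically. For each change and each of the $O(N^3)$ tuples, guess values for the quantified variables of the update formula. Put the tuple into the new relation if the quantifier-free part holds for these values and the relations computed so far.
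\item Let $\psi$ be the positive existential formula of \cref{fact:compose} for four changes $\set_\oplus$. For each $Y$, guess values for the quantified variables of $\psi(\pi_1(Y),\dots,\pi_4(Y))$. Reject unless its quantifier-free part holds in the computed state.
\end{enumerate}
The algorithm accepts if it never rejects.

\subparagraph*{Correctness.}
Auxiliary relations occur only positively in the update formulas. By induction on the changes, the computed relations are therefore always subsets of the true ones. They equal the true ones if the algorithm guesses a witness whenever one exists. The formula $\psi$ is positive as well. So step~2 can succeed for all $Y$ if and only if $\psi$ holds in the true state for all $Y$. By \cref{lem:universal}, this means that $P^\alpha$ accepts all inputs. Hence the algorithm has an accepting run if and only if $F$ is unsatisfiable.

\subparagraph*{Running time.}
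Up to factors $\poly(m)$, step~1 including the copying takes time
\[|S|\cdot N^3\le B^{3g+23}=B^{4g},\]
and step~2 takes time $B^{4g}$. As $B^a\le2^{m'}$, the total is
\[2^{m'}B^{4g}\poly(m)=2^{m-\lambda}\poly(m).\]
The ratio $\lambda/m$ tends to a positive constant that does not depend on $k$. This refutes NSETH.
\end{proof}

With $4$-ary relations, step~1 would cost more than $N^4>B^{4g}$ and the saving would disappear. Note also that the proof only needs $F$ to be evaluable in logarithmic space. A ternary program would thus give the same speed-up for all Boolean formulas of polynomial size.

It remains to prove \cref{lem:universal}.

\subparagraph*{Repeating a word that is too long to store.}
We define a layered graph $G$ with vertices $(t,z,q)$, where
\[0\le t\le gT,\qquad z\in[(T+1)B)^g,\qquad 0\le q\le gTB^2.\]
It has $O(B^{g+2}T^{g+2})$ vertices. The steps $t=0,\dots,gT-1$ form $T$ \emph{passes}, and step $t$ belongs to pass $\rho(t)=\lfloor t/g\rfloor$. Within each pass, the steps receive the indices $i(t)=1,\dots,g$ in this order. The graph $G'$ is defined in the same way, but with the order $g,\dots,1$.

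Let $(t,z,q)$ be a vertex with $t<gT$, and let $i=i(t)$. For each $e\in[B)$ there is an edge
\[(t,z,q)\ \longrightarrow\ (t+1,\ z+e\mathbf 1_i,\ q+e^2)\qquad\text{with label }(z_i-\rho(t)e,\ e),\]
provided that the target is a vertex and the label lies in $[B)^2$. Here $\mathbf 1_i$ is the $i$-th unit vector. For $s,d\in[B)^g$ let
\[\mathrm{start}(s)=(0,s,0)\qquad\text{and}\qquad\mathrm{end}(s,d)=\Big(gT,\ s+Td,\ T\sum_i d_i^2\Big).\]

\begin{lemma}\label{lem:convex}
In each of $G$ and $G'$ there is exactly one path from $\mathrm{start}(s)$ to $\mathrm{end}(s,d)$. Each of its steps with index $i$ has the label $(s_i,d_i)$.
\end{lemma}
\begin{proof}
Choose $e=d_i$ in every step with index $i$. Before this step in pass $\rho$ we have $z_i=s_i+\rho d_i$. So the label is $(s_i,d_i)$, all values stay in range, and the path ends in $\mathrm{end}(s,d)$.

Now take any path between the two vertices, and let $e_{\rho,i}$ be its choice for index $i$ in pass $\rho$. Then $\sum_\rho e_{\rho,i}=Td_i$ for all $i$, and $\sum_{\rho,i}e_{\rho,i}^2=T\sum_id_i^2$. Therefore
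\[\sum_{\rho,i}(e_{\rho,i}-d_i)^2=T\sum_id_i^2-2T\sum_id_i^2+T\sum_id_i^2=0,\]
so $e_{\rho,i}=d_i$ throughout.
\end{proof}

Thus a graph with about $B^g$ vertices can repeat any of $B^{2g}$ words. We let one such graph write its word to the stack while a second one contributes its word during the popping.

\begin{proof}[Proof of \cref{lem:universal}]
We describe a system and apply \cref{lem:encode}. Labels and vertices are stored on the stack as binary codes of fixed length $O(\log(BT))$. The control states are:
\begin{itemize}
\item $\init$, $\midd$, $\fin$, and the vertices of $G'$;
\item pairs $(v,c)$ of a vertex $v$ of $G$ and $c\in[T]$;
\item states $\mathsf{in}(t,a,c)$ and $\mathsf{out}(t,c)$, for $t\in[gT)$, $a\in[B)^4$ and $c\in[T]$.
\end{itemize}
The transitions come in five groups.
\begin{enumerate}
\item \emph{Selection.} For all $s\in[B)^g$, and all vertices $v'$ of $G'$ and $v$ of $G$ in the last layer, there are transitions
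\[\init\to\mathrm{start}(s),\qquad v'\to\midd,\qquad \midd\to(\mathrm{start}(s),1),\qquad (v,T)\to\fin.\]
They are off and do not touch the stack.
\item \emph{Writing.} Each edge of $G'$ is a transition that pushes its label.
\item \emph{Reading.} Let $v\to\hat v$ be an edge of $G$ in step $t$ with label $\ell$. For all $\ell'\in[B)^2$ and $c\in[T]$, a transition $(v,c)\to\mathsf{in}(t,(\ell',\ell),c)$ pops $\ell'$ and pushes $\hat v$.
\item \emph{Computing.} For all $t,a,c,\hat c$ there is a transition $\mathsf{in}(t,a,c)\to\mathsf{out}(t,\hat c)$ that does not touch the stack. It is on if and only if $(c,\hat c)\in P_{i(t),a}$, where $i(t)$ is the index in $G$.
\item \emph{Resuming.} For each vertex $\hat v$ of $G$ in layer $t+1$ and each $\hat c$, a transition $\mathsf{out}(t,\hat c)\to(\hat v,\hat c)$ pops $\hat v$.
\end{enumerate}
The transitions of groups 2, 3 and 5 are always on. The system is acyclic. It has $O(B^{g+5}T^{g+3})$ transitions, which gives the claimed length. Only the $gB^4T^3$ transitions of group~4 depend on $P$. Let $S$ be the set of their switches, let $u_P$ encode the system, and let $u$ be this word with all switches in $S$ off.

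Write $Y_i=(s'_i,d'_i,s_i,d_i)$. Let $\pi_1(Y),\dots,\pi_4(Y)$ be the switches of the transitions
\[\init\to\mathrm{start}(s'),\quad \mathrm{end}(s',d')\to\midd,\quad \midd\to(\mathrm{start}(s),1),\quad(\mathrm{end}(s,d),T)\to\fin.\]
They can be looked up in a table indexed by vertices. Suppose that these four are switched on.

By \cref{lem:convex}, there is exactly one run from $\init$ to $\midd$. It pushes $(s'_g,d'_g),\dots,(s'_1,d'_1)$ and repeats this $T$ times. From $\midd$, each step of $G$ is simulated by one transition from each of groups 3, 4 and 5. The last of these recovers the vertex that the first one saved. A run that reaches $\fin$ therefore follows a path from $\mathrm{start}(s)$ to $\mathrm{end}(s,d)$ in $G$, which is again unique.

In a step with index $i$, this run pops $(s'_i,d'_i)$ and uses an edge with label $(s_i,d_i)$. So it passes through $\mathsf{in}(t,Y_i,c)$ and can continue with exactly those $\hat c$ that satisfy $(c,\hat c)\in P_{i,Y_i}$. After $gT$ steps the stack is empty. Hence the system accepts if and only if $P$ accepts $Y$.
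\end{proof}

\section{\texorpdfstring{Context-free languages and ternary $\DynFO$}{Context-free languages and ternary DynFO}}\label{sec:fo}

We now drop all restrictions on the update formulas. For a language $A$, a word $x$ of length $n$ and a number $k$, let
\[A_k(x)=\{(y_1,\dots,y_k)\in[n]^k\mid x\#y_1\#\cdots\#y_k\in A\},\]
where the $y_i$ are written in binary with equal length. Let $\adv_A(k)$ be the least $r$ for which there is a first-order formula $\varphi$, over relations of arity at most $r$, with the following property: for every sufficiently long $x$, some structure with domain $[n]$ exists in which $\varphi$ defines $A_k(x)$. We call this structure the \emph{advice}. It may depend on $x$ in any way. Storing all answers shows that $\adv_A(k)\le k$.

\begin{theorem}[Restatement of \cref{thm:fo}]
Let $r\ge1$. If an $r$-ary $\DynFO$ program with arbitrary initialization maintains $H$, then $\adv_A(k)\le rk/4+O(\sqrt k)$ for every $A\in\NL$.
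\end{theorem}
\begin{proof}
Let $\Pi$ be such a program. For each $k$ and all large $n$, the input $x\#y_1\#\cdots\#y_k$ has length at most $2n$. An $\NL$ machine for $A$ then has at most $T=n^c$ configurations, with $c$ independent of $k$. Put $g=b=\lceil\sqrt k/2\rceil$ and $B=n^b$. As $4gb\ge k$, the parameters $y_j$ can be taken as the base-$n$ digits of an input $Y$, with unused digits set to zero. By \cref{fact:machine}, each $x$ yields a $(g,B,T)$-branching program $P$ for $A_k(x)$.

For large $n$, the word $u_P$ has length at most $n^K$, where
\[K=b(g+5)+c(g+3)+1=k/4+O(\sqrt k).\]
Run $\Pi$ on a domain of size $n^K$ to write $u_P$, and identify this domain with $[n]^K$ in lexicographic order. The resulting state, together with the order on $[n]$, is a structure over $[n]$ of arity at most $rK$. By \cref{fact:compose,lem:universal}, a first-order formula over this structure decides whether $P$ accepts $Y$, given the four positions $\pi_j(Y)$ as $K$-tuples.

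It remains to define these positions from $Y$. Each selection transition is identified by its kind and by the components $z_1,\dots,z_g,q$ of a vertex. These components are smaller than $n^{K'}$, where $K'=2b+c+1$. For each of the four kinds and each component, add a relation of arity $K+K'$ that links the position of a switch to the value of this component. Also add the constant $T$, and addition and multiplication on $[n^{K'})$, as relations of arity at most $3K'$.

The components of $\mathrm{start}(s)$ and $\mathrm{end}(s,d)$ are fixed arithmetic terms in $T$ and the entries of $Y$. Hence each $\pi_j(Y)$ is first-order definable. All relations have arity at most $\max(rK,K+K',3K')=rk/4+O(\sqrt k)$.
\end{proof}

So arity four is optimal for all of $\DynFO$ as soon as a single $A\in\NL$ satisfies $\limsup_k\adv_A(k)/k>3/4$. We conjecture that this limit can be $1$. Lower bounds against advice of smaller arity are known when the input is a relation of large arity instead of a word~\cite{DS98}. We cannot prove the conjecture, nor derive it from an established hypothesis.

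\section{\texorpdfstring{The classes $\DynQF$, $\DynSop$ and $\DynSo$}{The classes DynQF, DynSigma-1+ and DynSigma-1}}\label{sec:classes}

We turn from the arity to the shape of the update formulas.

\begin{theorem}[Restatement of \cref{thm:classes}]
Assuming SETH, $H\notin\DynQF$. Assuming NSETH, the complement of $H$ is not in $\DynSop$, and $\DynQF$, $\DynSop$ and $\DynSo$ are pairwise distinct.
\end{theorem}

The following lemma uses the reduction from satisfiability to orthogonal vectors~\cite{Williams05}, with the unbalanced split that Abboud and Vassilevska Williams~\cite{AV14} use to absorb preprocessing. What matters here is that each query needs only constantly many changes.

\begin{lemma}\label{lem:seth}
Suppose that there are $a\ge1$ and $\varepsilon\in(0,1)$ such that the following holds for every constant $J$. A word of length $N$ can be preprocessed in time $O(N^a)$, so that for any $J$ positions one can decide in time $O(N^{2-\varepsilon})$ whether writing $\oplus$ at these positions gives a word of $H$. Then SETH fails. If instead non-membership can be verified nondeterministically in this time, then NSETH fails.
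\end{lemma}
\begin{proof}
By increasing $a$, we may assume that it also covers the cost of \cref{lem:encode}. Put $\gamma=1/(4a)$ and $\delta=\varepsilon/4$. Let $F$ be a CNF formula with $m$ variables and clauses $C_1,\dots,C_h$, where $h\le cm$. Choose disjoint sets $V_1,V_2$ of $\mu=\lfloor\gamma m\rfloor$ variables each. Split the list of clauses into consecutive groups of at most $\delta\mu$ clauses. The number $J$ of groups is bounded in terms of $c$, $\gamma$ and $\delta$.

For a partial assignment $\alpha$, let $\mathrm{sat}_j(\alpha)$ be the bit string that indicates which clauses of group $j$ it satisfies. Consider the following system. Here $\alpha$ and $\beta$ range over assignments to $V_1$ and $V_2$, and $v$ over bit strings whose length is the size of group $j$.
\begin{itemize}
\item $\init\to p_1$ pushes $\alpha$.
\item $p_j\to(j,v)$ does not touch the stack, for $j\in[J]$.
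\item $(j,v)\to p_{j+1}$ pops $\alpha$, pushes the bitwise disjunction $v\vee\mathrm{sat}_j(\alpha)$, and pushes $\alpha$ again.
\item $p_{J+1}\to\midd$ pops $\alpha$, and $\midd\to(\beta,h)$ does not touch the stack.
\item $(\beta,i)\to(\beta,i-1)$ pops $1$, for $i\in[h]$. If $\beta$ satisfies $C_i$, a second such transition pops $0$.
\item $(\beta,0)\to\fin$ does not touch the stack.
\end{itemize}
The transitions $p_j\to(j,v)$ are off and all others are on. The encoding has length $N\le2^{(1+\delta)\mu}\poly(m)$.

Let $y$ be an assignment to the remaining $m-2\mu$ variables. Switch on the $J$ transitions $p_j\to(j,\mathrm{sat}_j(y))$. A run now guesses $\alpha$, records for each clause whether $y$ or $\alpha$ satisfies it, and guesses some $\beta$ that satisfies all other clauses. So the word is in $H$ if and only if $y$ extends to a satisfying assignment.

Preprocessing takes time $2^{2a\mu}\poly(m)\le2^{m/2}\poly(m)$. Since $(1+\delta)(2-\varepsilon)\le2-\varepsilon/2$, the queries for all $y$ take time
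\[2^{m-2\mu}\,2^{(2-\varepsilon/2)\mu}\poly(m)\le2^{(1-\varepsilon\gamma/2)m}\poly(m).\]
The Sparsification Lemma with $\eta=\varepsilon\gamma/4$ now gives an algorithm for $k$-CNF formulas that runs in time $2^{(1-\varepsilon\gamma/4)m}\poly(m)$, for every $k$. In the nondeterministic case, we verify non-membership for all sparse formulas and all $y$, which certifies unsatisfiability.
\end{proof}

\begin{proof}[Proof of \cref{thm:classes}]
Any dynamic program can be initialized and run on the changes that write a given word in polynomial time. We use this as the preprocessing in \cref{lem:seth}.

If the program is a $\DynQF$ program for $H$, then the formula of \cref{fact:compose} answers a query with constantly many table lookups. So SETH fails. If it is a $\DynSop$ program for the complement of $H$, then non-membership is verified by guessing constantly many positions and making constantly many lookups. So NSETH fails.

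By \cref{ex:gms}, $H$ is in $\DynSop\subseteq\DynSo$. It remains to place its complement in $\DynSo$. Extend the program for $H$ by a copy of the input word and by a unary relation $A_\sigma$ for each $\sigma$. This relation contains the positions $i$ such that $\set_\sigma(i)$ would produce a word of $H$. It is initialized by \cref{fact:compose} for one change and updated by \cref{fact:compose} for two changes. After $\set_\sigma(i)$, the new word is outside $H$ if and only if $\neg A_\sigma(i)$ held before.
\end{proof}

A dynamic algorithm can answer the queries of \cref{lem:seth} by making the changes and undoing them. This yields the bound announced in the introduction.

\begin{corollary}
Assuming SETH, for no $\varepsilon>0$ can $H$ be maintained with polynomial preprocessing and time $O(n^{2-\varepsilon})$ per change.
\end{corollary}

\section{The arity of visibly pushdown languages}\label{sec:vpl}

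The alphabet of a visibly pushdown automaton is split into \emph{calls}, \emph{returns} and \emph{internal} letters. Calls push one symbol, returns pop one symbol if the stack is nonempty, and internal letters leave the stack alone. Calls and returns are thus matched like brackets, and a word is \emph{well-matched} if none of them remains unmatched. These automata can be determinized~\cite{AM04}.

\begin{theorem}[Restatement of \cref{thm:vpl}]
Every visibly pushdown language is in binary $\DynFO$, and the visibly pushdown language $D$ is not in unary $\DynFO$.
\end{theorem}

\subsection{Maintaining visibly pushdown languages with binary relations}

The relations of \cref{ex:gms} describe paths between two intervals. We replace them by a constant amount of information per interval. The idea is related to Hesse's treatment of regular languages~\cite{HesseThesis} and to Colcombet's factorizations of trees~\cite{Colcombet07}.

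Let $M$ be a fixed finite ordered set. Consider a forest in which the edge from each non-root node $x$ to its parent carries a map $e_x\colon M\to M$. For an ancestor $y$ of $x$, let $e_{x\to y}$ be the composition of the maps on the path, with $e_{x\to x}$ the identity. The \emph{trace} of $f\in M$ at $x$ lists the values $e_{x\to y}(f)$, with $y$ running from the root down to $x$. Comparing traces lexicographically defines a linear order $<_x$ on $M$.

\begin{lemma}\label{lem:paths}
Given the ancestor relation, the orders $<_x$ are first-order definable from the maps $e_{x\to y}$. Conversely, the maps $e_{x\to y}$ are first-order definable from the orders $<_x$ and the maps $e_x$.
\end{lemma}
\begin{proof}
For the first claim, look at the highest ancestor at which two traces differ.

For the second, let $x'$ be the parent of $x$. The trace of $e_x(f)$ at $x'$ is the trace of $f$ at $x$ without its last entry. So $e_x$ is weakly monotone from $<_x$ to $<_{x'}$. If we identify elements with their ranks at each node, then all edges carry monotone maps of the chain $[|M|]$.

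A monotone map of a finite chain has no cycle of length greater than one, so these maps form an aperiodic monoid. By the theorems of Sch\"utzenberger~\cite{Sch65} and McNaughton and Papert~\cite{MP71}, the value of a product in a finite aperiodic monoid is first-order definable from the ordered sequence of its factors. We apply this to the path from $x$ to $y$, ordered by the ancestor relation, and translate ranks back to elements.
\end{proof}

\begin{lemma}
Every visibly pushdown language is in binary $\DynFO$.
\end{lemma}
\begin{proof}
Fix a deterministic automaton with state set $Q$, and let $M=Q^Q$, composed from left to right. The \emph{summary} $f(u)\in M$ is the effect of $u$ on the state when the stack is initially empty. Blanks act as the identity. We use two properties.
\begin{enumerate}[i)]
\item If no call in $u$ is matched by a return in $v$, then $f(uv)=f(u)f(v)$.
\item For each call $c$ and return $r$ there is a map $\omega_{c,r}\colon M\to M$ with $f(cur)=\omega_{c,r}(f(u))$ for all well-matched $u$.
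\end{enumerate}

We define a forest on the intervals $[i,j]$ of the input word $w$. Suppose that there are a call at some $a<i$ and a return at some $b>j$ such that $w[a+1,i-1]$ and $w[j+1,b-1]$ are well-matched. Then $a$ and $b$ are unique, and $[a,b]$ is the parent of $[i,j]$. The edge carries the map
\[h\ \mapsto\ \omega_{w_a,w_b}\big(f(w[a+1,i-1])\cdot h\cdot f(w[j+1,b-1])\big).\]
An edge and its map depend only on the letters in the parent but outside the child. If $w[i,j]$ is well-matched, then the map sends its summary to the summary of the parent.

\subparagraph*{Auxiliary relations.}
The program stores the summary of each factor and the order $<_x$ of each interval $x$. It also stores the numbers of calls and returns in each prefix. All these relations are binary, and they are trivial on the blank word.

After $t$ changes, the stored numbers are at most $\min(t,n)$. We represent them by the first positions of the domain, with a separate flag for zero. As in~\cite{Etessami98}, the program builds the binary relation $\mathrm{BIT}$ on these positions, adding one number per change. Addition is then first-order definable~\cite{Immerman99}, and so is the matching relation.

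An interval $[a,b]$ is a proper ancestor of $[i,j]$ if and only if three conditions hold:
\begin{itemize}
\item position $a<i$ is a call that is unmatched within $w[a,i-1]$;
\item position $b>j$ is a return that is unmatched within $w[j+1,b]$;
\item the excess of calls in the first factor equals the excess of returns in the second.
\end{itemize}
So the ancestor relation and the edge maps are first-order definable. By \cref{lem:paths}, so are all maps $e_{x\to y}$.

\subparagraph*{Updates.}
Let position $p$ change. The counts are adjusted by adding or subtracting at most one.

Next consider a factor $u$ of the new word that contains $p$. If $p$ is matched within $u$, let $x$ be the interval between $p$ and its partner. Otherwise let $x=[p,p]$. The new summary of $x$ is obtained from the new letter and, by (ii), from at most one unchanged summary.

Let $y$ be the largest interval within $u$ that contains $x$ and is delimited by a matched pair, or $y=x$ if there is none. If $y\ne x$, then $x$ is well-matched and $y$ is an ancestor of $x$. The path between them does not depend on position $p$. So the old map $e_{x\to y}$ yields the new summary of $y$. No matched pair of $u$ crosses a border of $y$. By (i), $f(u)$ is therefore the product of this summary with the unchanged summaries to its left and right.

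The new counts and summaries define the new forest and its edge maps. On any path of this forest, at most one edge has $p$ in the parent but outside the child. All other edges of the path belong to the old forest and carry the same maps there. Hence each new map $e_{x\to y}$ is composed of at most two old path maps and one new edge map. By \cref{lem:paths}, the new orders are first-order definable. Finally, the summary of the whole word determines membership.
\end{proof}

\subsection{Lower bound for unary relations}

\begin{lemma}
The language $D$ is not in unary $\DynFO$, even with arbitrary initialization.
\end{lemma}
\begin{proof}
Assume that a unary program maintains $D$. Let $\psi(y_1,y_2)$ be the formula of \cref{fact:compose} for the changes $\set_1$ and $\set_{\bar1}$, and let $q$ be its quantifier rank.

Write the word $(0\,\epsilon)^m(\epsilon\,\bar0)^m$, where $\epsilon$ is a blank. Let $a_i$ be the blank that follows the $i$-th letter $0$. Let $b_j$ be the blank in the right half that has exactly $j$ letters $\bar0$ to its right. The changes $\set_1(a_i)$ and $\set_{\bar1}(b_j)$ produce
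\[0^i\,1\,0^{m-i}\,\bar0^{m-j}\,\bar1\,\bar0^{j},\]
which is in $D$ if and only if $i=j$. So $\psi(a_i,b_j)$ holds if and only if $i=j$.

The state is itself a word over a fixed alphabet, together with some bits. Ehrenfeucht--Fra\"iss\'e games on words compose under concatenation. The truth of $\psi(a_i,b_j)$ therefore depends only on the rank-$q$ types of the left half with $a_i$ marked and of the right half with $b_j$ marked. The number of such types does not depend on $m$. For large $m$, some $i\ne i'$ give the same left type. Then $\psi(a_i,b_i)$ implies $\psi(a_{i'},b_i)$, a contradiction.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Under NSETH, the program of Gelade, Marquardt, and Schwentick needs all four arguments and its existential quantifiers. For visibly pushdown languages, two arguments are necessary and sufficient. Our argument for arity four uses positivity: a true tuple has a short certificate, and false tuples can be ignored. For programs with negation we only have \cref{thm:fo}.

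\begin{openquestion*}
Does an established hypothesis imply that $H$ is not in ternary $\DynSo$, or not in ternary $\DynFO$?
\end{openquestion*}

An unconditional answer appears to be hard, even for binary relations. Binary relations hold far more bits than the input word, so counting arguments do not apply. They also allow a program to build arithmetic, which defeats the composition argument of \cref{sec:vpl}.

The proof of \cref{lem:universal} relies on nondeterminism to repeat the input, and on the stack both for state names and for labels. This suggests that smaller arities suffice for restricted grammars.

\begin{openquestion*}
What is the optimal arity for deterministic and for linear context-free languages?
\end{openquestion*}

\end{document}
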